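\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{example}{Example}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{A Characterization of Ulam Stability for Meet-Semidistributive Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of finite algebras is Ulam stable if every approximate homomorphism from one of its members into a product of members is uniformly close to a homomorphism. Sets of coordinates are measured here by an arbitrary nonpathological submeasure. Farah proved that Boolean algebras and groups are Ulam stable, and raised the problem of determining which classes are. We solve this problem for all finitely generated congruence meet-semidistributive varieties, which include every variety generated by a finite algebra with a lattice or semilattice reduct. Such a variety is Ulam stable if and only if it is congruence permutable. In particular, the property is decidable from a generating algebra. We show that permutability is necessary much more generally, for every locally finite variety with a Taylor term. Finally, we show that distributive lattices are unstable even for the normalized Hamming metric, and that permutability is not sufficient when abelian congruences are present.
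\end{abstract}

\maketitle

\section{Introduction}

Ulam's stability problem~\cite{Ulam} asks when a map that almost preserves the operations of an algebraic structure must be close to a map that preserves them exactly. The answer depends both on the structures and on the way in which errors are measured. For a map into a product of finite structures, it is natural to measure an error by the size of the set of coordinates in which it occurs. Thus a map is an approximate homomorphism if each equation that a homomorphism should satisfy fails on a small set of coordinates. It is close to a homomorphism if the two maps differ on a small set of coordinates at each argument. The bounds are required to be independent of the size of the structures and of the number of factors.

This form of the problem was developed by Farah~\cite{FarahI,FarahII,FarahLift}. It is the finite combinatorial core of the question whether a definable homomorphism between reduced products can be lifted to a homomorphism between the products themselves~\cite{FarahAQ,Corona}. In that application, sets of coordinates are measured by a submeasure. For arbitrary submeasures stability fails already for Boolean algebras~\cite{FarahAQ}, so one considers the \emph{nonpathological} submeasures, which are the maxima of families of measures. Farah proved that finite Boolean algebras~\cite{FarahI} and finite groups~\cite{FarahII} are stable in this setting, and raised the problem of determining which classes of finite structures are stable~\cite{FarahLift}.

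Universal algebra provides a natural scale on which to pose this problem. It classifies varieties by the behaviour of their congruences, and it separates the varieties that contain a module-like part from those that do not. The locally finite varieties with no abelian congruences are the \emph{congruence meet-semidistributive} ones~\cite{HM}. They include the varieties generated by finite lattices and semilattices with arbitrary additional operations, and hence most of the finitely generated varieties of algebraic logic. In this paper we determine exactly which finitely generated varieties of this kind are stable.

{\bf Related Work.}
Kanovei and Reeken~\cite{KR} extended the theorem for groups to submeasures that satisfy a form of Fubini's theorem. Much of the later work concerns operator algebras, see~\cite{Corona,AFT}. We are not aware of an earlier characterization of stability in any broad family of varieties of finite algebras.

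Stability for groups is closely related to the linearity test and the self-correction procedure of Blum, Luby and Rubinfeld~\cite{BLR}. These were extended to polynomials of bounded degree in~\cite{AKKLR,BKSSZ}, and we use that extension. Approximate polymorphisms of predicates~\cite{AF} form an average-case relative of our problem, in which the domain is a power of a fixed structure with a product distribution. Here the domain is an arbitrary finite member of a variety, and closeness is required at every argument.

Chen, Valeriote and Yoshida~\cite{CVY} proved that assignments to a constraint satisfaction problem are testable with constantly many queries exactly when the template has a majority polymorphism and a Maltsev polymorphism. The same two operations appear in our characterization, but in a different role. In~\cite{CVY} they preserve the constraints being tested, while here they are term operations of the algebras being mapped.

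One of our reductions applies linear programming duality to a universal instance. This device was used for linear relaxations of valued constraint satisfaction problems by Kolmogorov, Thapper and \v{Z}ivn\'y~\cite{KTZ} and by Dalmau, Krokhin and Manokaran~\cite{DKM}. Our example for lattices uses a uniformly random threshold, as do the Lipschitz distributions on lattice operations in~\cite{DKM}.

{\bf Contributions.}
We prove that a finitely generated congruence meet-semidistributive variety is stable if and only if it is congruence permutable, that is, if and only if it is arithmetical. The proof passes through a third equivalent condition: every finite member carries a probability measure under which all of its proper subalgebras have measure bounded away from~$1$.

Each direction is new. We show that permutability is necessary for every locally finite variety that has a Taylor term. We show that it is sufficient by constructing constant-query correctors for homomorphisms in every finitely generated arithmetical variety. This extends Farah's theorem on Boolean algebras to, for example, every variety generated by a finite Heyting, MV, modal or relation algebra.

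We do not solve Farah's problem for all varieties. We give examples showing that the characterization fails if finite generation or meet-semidistributivity is dropped.

\section{Preliminaries}

All signatures are finite and all algebras are nonempty. A variety is \emph{locally finite} if its finitely generated members are finite, and \emph{finitely generated} if it is generated by one finite algebra. Finitely generated varieties are locally finite. Throughout, $\ell$ denotes the largest arity of a basic operation plus~$2$.

\subsection{Approximate homomorphisms}

A \emph{check} of an algebra $B$ is a tuple $C=(o,b_1,\dots,b_r)$, where $o$ is an $r$-ary basic operation and $b_i\in B$. Its \emph{entries} are $b_1,\dots,b_r$ and $o(b_1,\dots,b_r)$. A map $f:B\to A$ \emph{violates} $C$ if
\[
f(o(b_1,\dots,b_r))\ne o(f(b_1),\dots,f(b_r)).
\]
We say that $f$ is \emph{consistent} on a tuple of elements of $B$ if its restriction to the subalgebra generated by the tuple is a homomorphism.

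A \emph{nonpathological submeasure} on a finite set $\Omega$ is a function of the form $\varphi(X)=\max_{\mu\in\mathcal M}\mu(X)$, where $\mathcal M$ is a nonempty compact set of nonnegative measures on $\Omega$. Let $B$ and $A_\omega$ ($\omega\in\Omega$) be finite algebras. We regard a map $f:B\to\prod_\omega A_\omega$ as a family of maps $f_\omega:B\to A_\omega$, and put
\begin{align*}
\dfc(f)&=\max_{C}\ \varphi\{\omega\mid f_\omega\text{ violates }C\},\\
\dist(f,g)&=\max_{b\in B}\ \varphi\{\omega\mid f_\omega(b)\ne g_\omega(b)\}.
\end{align*}

There may be no homomorphism at all from $B$ to $A_\omega$, even on a coordinate $\omega$ that is negligible. We therefore allow a coordinate to be discarded. The symbol $\bot$ denotes a formal map that disagrees with every map at every argument.

A variety $\V$ is \emph{Ulam stable} if there is $K\ge1$ with the following property. For all finite $B,A_\omega\in\V$, all $\varphi$ and all $f$ as above, there is a family $g$ such that each $g_\omega$ is a homomorphism $B\to A_\omega$ or $\bot$, and
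\[
\dist(f,g)\le K\cdot\dfc(f).
\]
Multiples of nonpathological submeasures are nonpathological, so this is equivalent to the usual $\varepsilon$-$\delta$ formulation. If homomorphisms $B\to A_\omega$ exist, as they do for groups, lattices and nontrivial Boolean algebras, then $\bot$ can be replaced by any of them. Note that subvarieties of a stable variety are stable.

\subsection{Algebra}

See~\cite{BS,HM} for the standard terminology below. We use three types of terms.
\begin{itemize}
\item A \emph{Maltsev} term satisfies $m(x,y,y)=m(y,y,x)=x$.
\item A \emph{majority} term satisfies $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$.
\item A \emph{weak near-unanimity (WNU)} term has arity $k\ge2$ and satisfies $w(x,\dots,x)=x$ and
\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).
\]
\end{itemize}

A variety is \emph{congruence permutable} if $\alpha\circ\beta=\beta\circ\alpha$ for all congruences $\alpha,\beta$ of any member. This holds if and only if it has a Maltsev term. It is \emph{congruence meet-semidistributive} if $\alpha\wedge\beta=\alpha\wedge\gamma$ always implies $\alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)$. It is \emph{arithmetical} if it is congruence permutable and its congruence lattices are distributive. An arithmetical variety has a majority term.

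A permutable variety has modular congruence lattices, and a modular meet-semidistributive lattice is distributive. Hence a congruence meet-semidistributive variety is permutable if and only if it is arithmetical.

A locally finite variety has a \emph{Taylor term} if and only if it satisfies some nontrivial idempotent Maltsev condition. Every locally finite congruence meet-semidistributive variety has one~\cite{HM}.

\begin{theorem}[\cite{MM}]\label{t:wnu}
A locally finite variety has a Taylor term if and only if it has a WNU term.
\end{theorem}

\begin{theorem}[\cite{Jonsson}]\label{t:jonsson}
If a finite algebra $A$ generates a congruence distributive variety, then every subdirectly irreducible member of that variety has at most $|A|$ elements.
\end{theorem}

\begin{theorem}[\cite{BP}]\label{t:bp}
Let $D$ be a subalgebra of a finite product $\prod_i A_i$ in a variety with a majority term, and let $a\in\prod_iA_i$. If for all $i,j$ some element of $D$ agrees with $a$ in coordinates $i$ and $j$, then $a\in D$.
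\end{theorem}

We also use the fact that a meet-irreducible element of a finite distributive lattice is \emph{meet-prime}: if it lies above a meet, then it lies above one of the meetands.

\subsection{Polynomials}

For $x,u_1,\dots,u_s\in\F^n$ and $\epsilon\in\F^s$, write $x^\epsilon=x+\sum_i\epsilon_iu_i$. If $x$ is fixed and the $u_i$ are uniform and independent, then $x^\epsilon$ is uniform for each $\epsilon\ne0$. A polynomial $P$ of degree less than $s$ satisfies $\sum_\epsilon P(x^\epsilon)=0$. A nonzero function $\F^n\to\F$ given by a polynomial of degree at most $e$ is nonzero on at least a $2^{-e}$ fraction of $\F^n$.

\begin{theorem}[\cite{AKKLR,BKSSZ}]\label{t:rm}
For all $s\ge2$ and $\eta>0$ there is $\rho>0$ such that the following holds for every $n$. Let $F:\F^n\to\F$, and suppose that $\Pr\{\sum_\epsilon F(x^\epsilon)=1\}\le\rho$ for uniform independent $x,u_1,\dots,u_s$. Then $F$ agrees with a polynomial of degree less than $s$ outside a set of measure at most $\eta$.
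\end{theorem}

\section{Results}

We collect the statements first. The proofs occupy the remaining subsections.

\subsection{Formal statements of main results}

Say that a variety $\V$ \emph{has small subalgebras} if there is $c>0$ such that every finite $B\in\V$ carries a probability measure $\nu$ with $\nu(B')\le1-c$ for every proper subalgebra $B'$ of $B$. For groups, the uniform measure gives $c=1/2$. Lattices do not have small subalgebras, because removing any one element from a chain leaves a sublattice.

\begin{theorem}\label{t:main}
For a finitely generated congruence meet-semidistributive variety $\V$, the following are equivalent:
\begin{enumerate}
\item $\V$ is Ulam stable.
\item $\V$ has small subalgebras.
\item $\V$ is congruence permutable.
\end{enumerate}
\end{theorem}

The ternary term operations of a finite algebra can be listed, so condition~(3) is decidable from a generating algebra. Theorem~\ref{t:main} is an immediate consequence of the next two theorems and of Lemma~\ref{l:maltsev}, which gives $(2)\Rightarrow(3)$.

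\begin{theorem}\label{t:nec}
Let $\V$ be a locally finite variety with a Taylor term. If $\V$ is Ulam stable, then it has small subalgebras and is congruence permutable.
\end{theorem}

\begin{theorem}\label{t:suf}
Every finitely generated arithmetical variety is Ulam stable.
\end{theorem}

For instance, Theorem~\ref{t:nec} shows that semilattices, distributive lattices, median algebras and implication algebras are unstable. So is every variety containing one of these, such as the varieties of lattices and of semigroups. Theorem~\ref{t:suf} applies to the variety generated by any finite Heyting algebra, MV-algebra, orthomodular lattice, Boolean algebra with operators or quasiprimal algebra.

The proof of Theorem~\ref{t:nec} uses the freedom to choose the submeasure and the algebras $A_\omega$. Our last result shows that neither is needed for lattices and semilattices.

\begin{theorem}\label{t:lattice}
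For every $L\ge1$ there are a finite distributive lattice $B$ and a map $f:B\to\{0,1\}^L$ with the following properties, where $\varphi$ is the uniform probability measure on $\{1,\dots,L\}$. We have $\dfc(f)\le1/L$, and $\dist(f,g)\ge1/5$ for every meet-preserving map $g:B\to\{0,1\}^L$.
\end{theorem}

\subsection{Reduction to local tests}

The first lemma turns stability into a statement about individual maps. A \emph{correction} of a map $f:B\to A$ is a homomorphism $\hat f:B\to A$ or $\hat f=\bot$.

\begin{lemma}\label{l:dual}
Let $\V$ be Ulam stable with constant $K$. Let $B\in\V$ be finite, and let $\mathcal A$ be a finite set of finite members of $\V$. There are probability distributions $\tau_b$ $(b\in B)$ on the checks of $B$, and a correction $\hat f$ of each map $f:B\to A$ with $A\in\mathcal A$, such that
\[
\hat f(b)\ne f(b)\quad\Longrightarrow\quad\Pr_{C\sim\tau_b}\{f\text{ violates }C\}\ge1/K .
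\]
\end{lemma}

\begin{proof}
Put $\hat f=f$ when $f$ is a homomorphism. Let $\Omega$ be the set of all other maps from $B$ to members of $\mathcal A$, and let $V_C\subseteq\Omega$ be the set of maps that violate $C$. Let $\mathcal M$ be the set of measures $\mu$ on $\Omega$ with $\mu(V_C)\le1$ for all $C$. It is compact because the sets $V_C$ cover $\Omega$. Let $\varphi$ be the corresponding submeasure.

The universal family, whose coordinate at $f\in\Omega$ is $f$ itself, has defect at most $1$. By stability there are corrections $\hat f$ such that each set $E_b=\{f\in\Omega\mid\hat f(b)\ne f(b)\}$ has $\varphi(E_b)\le K$. Now $\varphi(E_b)$ is the value of a linear program. By duality there are weights $y_C\ge0$ with $\sum_Cy_C\le K$ and $\sum_{C:\,f\in V_C}y_C\ge1$ for all $f\in E_b$. Normalizing these weights gives $\tau_b$. If $E_b$ is empty, take any distribution.
\end{proof}

It is convenient to state the converse for tuples.

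\begin{lemma}\label{l:tests}
Let $\V$ be locally finite. Suppose that there are $t$ and $\kappa>0$ with the following property. For every finite $B\in\V$ there are random tuples $T_b\in B^t$ $(b\in B)$ such that every map $f$ from $B$ to a finite member of $\V$ has a correction $\hat f$ with
\[
\hat f(b)\ne f(b)\quad\Longrightarrow\quad\Pr\{f\text{ is not consistent on }T_b\}\ge\kappa .
\]
Then $\V$ is Ulam stable.
\end{lemma}

\begin{proof}
Let $M$ bound the number of checks of a $t$-generated member of $\V$. Given a family $f$, put $g_\omega=\widehat{f_\omega}$. For all $\mu\in\mathcal M$ and $b\in B$,
\[
\kappa\cdot\mu\{\omega\mid g_\omega(b)\ne f_\omega(b)\}\le\E\,\mu\{\omega\mid f_\omega\text{ is not consistent on }T_b\}\le M\cdot\dfc(f).\qedhere
\]
\end{proof}

\subsection{Necessity of permutability}

In this subsection we prove Theorem~\ref{t:nec}. We first show that a WNU term keeps the homomorphisms $B^N\to B$ away from the projections. The bound depends on $B$ but not on $N$. Stability, applied to a high power of $B$, will then remove the dependence on $B$.

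A \emph{$k$-box} in $B^n$ is a set of $2^k$ points obtained by allowing two values in each of $k$ coordinates and fixing all other coordinates. The next lemma follows by the usual induction for the minimum distance of Reed--Muller codes.

\begin{lemma}\label{l:box}
Let $|B|=m$ and $k\ge1$. If $Y\subseteq B^n$ is nonempty and no $k$-box contains exactly one point of $Y$, then $Y$ has density at least $m^{1-k}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Split $Y$ into $m$ slices according to the last coordinate. If every slice is nonempty, apply the induction hypothesis to each. Otherwise there are an empty slice and a nonempty slice, and this forces $k\ge2$. No $(k-1)$-box contains exactly one point of the nonempty slice, since it could be extended to a $k$-box by using the empty one. Hence $Y$ has density at least $m^{-1}\cdot m^{2-k}$.
\end{proof}

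\begin{lemma}\label{l:isolated}
Let $B$ be an algebra with $m$ elements and a $k$-ary WNU term $w$. If a homomorphism $h:B^N\to B$ is different from the projection $\pr_i$, then it differs from $\pr_i$ on at least an $m^{-k}$ fraction of $B^N$.
\end{lemma}

\begin{proof}
Assume that $i=1$. Call $y\in B^{N-1}$ \emph{good} if $h(a,y)=a$ for all $a\in B$. Some point is not good. By Lemma~\ref{l:box}, it suffices to prove that if all points of a $k$-box other than $y$ are good, then so is $y$.

Let $x$ be the point of the box opposite to $y$. Obtain $x_j$ from $x$, and $y_j$ from $y$, by switching the $j$-th of the $k$ varying coordinates. Since $k\ge2$, the points $x$, $x_j$ and $y_j$ are all good. Fix $a\in B$ and put $b=h(a,y)$. The WNU identities, applied in each coordinate, give
\begin{align*}
w\bigl((a,x_1),(b,x_2),\dots,(b,x_k)\bigr)&=w\bigl((a,y),(b,x),\dots,(b,x)\bigr),\\
w\bigl((a,y_1),(a,y_2),\dots,(a,y_k)\bigr)&=w\bigl((a,x),(a,y),\dots,(a,y)\bigr).
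\end{align*}
Applying $h$ to the first equation gives $w(a,b,\dots,b)=b$. Applying it to the second gives $a=w(a,b,\dots,b)$. Thus $b=a$.
\end{proof}

Given the distributions $\tau_b$ of Lemma~\ref{l:dual}, we define distributions $\lambda_b$ on $B$ as follows. Draw $C\sim\tau_b$, list its entries, pad the list to length $\ell$ with copies of $b$, and choose a uniformly random position in the list. At least one copy of $b$ is added. Hence, for every $U\subseteq B$,
\begin{equation}\label{e:lambda}
\lambda_b(b)\ge1/\ell\qquad\text{and}\qquad\Pr_{C\sim\tau_b}\{C\text{ has an entry in }U\}\le\ell\cdot\lambda_b(U).
\end{equation}

\begin{lemma}\label{l:endo}
Let $\V$ have a $k$-ary WNU term and be Ulam stable with constant $K$. Every finite $B\in\V$ carries a probability measure $\nu_0$ such that
\[
\nu_0\{b\mid h(b)\ne b\}\ge\frac1{2K\ell}
\]
for every endomorphism $h$ of $B$ other than the identity.
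\end{lemma}

\begin{proof}
Let $m=|B|$. Fix $\Lambda>(K+1)\ell m^k$, and then fix $N$ with $\sqrt{m\Lambda/N}\le1/(2K\ell)$. Apply Lemma~\ref{l:dual} to the algebra $B^N$ with $\mathcal A=\{B\}$. Let $\lambda=\E_y\lambda_y$, where $y$ is uniform in $B^N$, and put
\[
U_y=\{u\in B^N\mid\lambda_y(u)>\Lambda\cdot\lambda(u)\}.
\]
Note that $\lambda(U_y)\le1/\Lambda$.

Let $h$ be an endomorphism of $B$, let $1\le i\le N$, and put $D=\{u\in B^N\mid h(u_i)\ne u_i\}$. We claim that
\begin{equation}\label{e:claim}
\lambda_y(D\setminus U_y)\ge\frac1{K\ell}\qquad\text{for all }y\in D.
\end{equation}
If $y\notin U_y$, this follows from $\lambda_y(y)\ge1/\ell$. Suppose that $y\in U_y$. Define $f:B^N\to B$ by $f(u)=h(u_i)$ for $u\in U_y$ and $f(u)=u_i$ otherwise. A check violated by $f$ must have an entry in $U_y$. So, by Lemma~\ref{l:dual} and~\eqref{e:lambda}, a uniform $v\in B^N$ satisfies
\[
\Pr\{\hat f(v)\ne v_i\}\le\Pr\{v\in U_y\}+\Pr\{\hat f(v)\ne f(v)\}\le(1+K)\ell\cdot\lambda(U_y)<m^{-k}.
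\]
Therefore $\hat f\ne\bot$, and Lemma~\ref{l:isolated} gives $\hat f=\pr_i$. In particular $\hat f(y)\ne f(y)$, so $f$ violates a check drawn from $\tau_y$ with probability at least $1/K$. But $f$ agrees with the homomorphism $h\circ\pr_i$ outside $D\setminus U_y$. Hence every violated check has an entry in $D\setminus U_y$, and~\eqref{e:lambda} yields~\eqref{e:claim}.

For $u$ in the support of $\lambda$, define a function $\psi_u$ on $B^N$ by $\psi_u(y)=\lambda_y(u)/\lambda(u)$ if $u\notin U_y$, and $\psi_u(y)=0$ otherwise. Then $0\le\psi_u\le\Lambda$ and $\E\psi_u\le1$, so $\E\psi_u^2\le\Lambda$. Put
\[
\delta_{u,i}(b)=\E[\psi_u(y)\mid y_i=b]-\E\psi_u .
\]
The functions $y\mapsto\delta_{u,i}(y_i)$ are the orthogonal projections of $\psi_u$ onto $N$ pairwise orthogonal subspaces. By Bessel's inequality, $\sum_i\frac1m\sum_b\delta_{u,i}(b)^2\le\Lambda$. Averaging over $u\sim\lambda$, we find $i$ such that $\sum_b\E_{u\sim\lambda}\,\delta_{u,i}(b)^2\le m\Lambda/N$. For this $i$,
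\[
\E_{u\sim\lambda}|\delta_{u,i}(b)|\le\sqrt{m\Lambda/N}\le\frac1{2K\ell}\qquad\text{for every }b\in B.
\]
The choice of $i$ does not depend on $h$. Let $\nu_0$ be the distribution of $u_i$ for $u\sim\lambda$.

Now let $h(b)\ne b$. We have $\lambda_y(D\setminus U_y)=\sum_{u\in D}\lambda(u)\psi_u(y)$, with the sum restricted to the support of $\lambda$. Averaging~\eqref{e:claim} over all $y$ with $y_i=b$ gives
\[
\frac1{K\ell}\le\sum_{u\in D}\lambda(u)\bigl(\E\psi_u+\delta_{u,i}(b)\bigr)\le\lambda(D)+\frac1{2K\ell}.
\]
Since $\lambda(D)=\nu_0\{a\mid h(a)\ne a\}$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:small}
An Ulam stable variety with a WNU term has small subalgebras.
\end{lemma}

\begin{proof}
Let $B$ be a finite member, and take $\nu_0$ from Lemma~\ref{l:endo}. Apply Lemma~\ref{l:dual} to $B$, with $\mathcal A$ the set of its proper subalgebras, and put $\nu=\E_{b\sim\nu_0}\lambda_b$.

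For $B'\in\mathcal A$, choose any map $f:B\to B'$ that is the identity on $B'$. Its correction $\hat f$ is either $\bot$ or an endomorphism of $B$ other than the identity. Moreover, $f$ violates only checks that have an entry outside $B'$. Hence, by Lemma~\ref{l:dual} and~\eqref{e:lambda},
\begin{align*}
\frac1{2K\ell}\le\nu_0\{b\mid\hat f(b)\ne b\}&\le\nu_0(B\setminus B')+\nu_0\{b\mid\hat f(b)\ne f(b)\}\\
&\le(1+K)\ell\cdot\nu(B\setminus B').
\end{align*}
So we may take $c=1/(2K(K+1)\ell^2)$.
\end{proof}

\begin{lemma}\label{l:maltsev}
A locally finite variety with small subalgebras is congruence permutable.
\end{lemma}

\begin{proof}
Let $F$ be the free algebra on generators $x,y$. Let $R$ be the subalgebra of $F^2$ generated by $(x,y)$, $(y,y)$ and $(y,x)$. A term that produces $(x,x)$ from these three pairs is a Maltsev term. So suppose that $(x,x)\notin R$. For $n\ge2$, consider the algebra
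\[
B=\{(u,v)\in F^n\times F^n\mid(u_i,v_j)\in R\text{ whenever }i\ne j\}
\]
and its subalgebras $B_i=\{(u,v)\in B\mid(u_i,v_i)\in R\}$.

Each $B_i$ contains the element with all entries $y$. It is proper, because it omits the element with $u_i=v_i=x$ and all other entries $y$. If $(u,v)\in B$ lies outside both $B_i$ and $B_j$, where $i\ne j$, then $u_i\ne u_j$, since $(u_i,v_j)\in R$ and $(u_j,v_j)\notin R$. Hence every element of $B$ lies outside at most $|F|$ of the subalgebras $B_i$.

It follows that $\sum_i\nu(B\setminus B_i)\le|F|$ for every probability measure $\nu$ on $B$. If the variety has small subalgebras with constant $c$, this gives $cn\le|F|$ for all $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Combine Theorem~\ref{t:wnu} with Lemmas~\ref{l:small} and~\ref{l:maltsev}.
\end{proof}

\subsection{Arithmetical varieties}

We now prove Theorem~\ref{t:suf}. The idea is to parametrize each finite member by a vector space in such a way that the basic operations, and the homomorphisms to small algebras, become polynomials of bounded degree.

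Fix a finitely generated arithmetical variety $\V$. By Theorem~\ref{t:jonsson}, its subdirectly irreducible members have at most $q$ elements for some $q\ge2$. Put
\[
d=q^{q+1},\qquad\Delta=q^2d,\qquad s=\Delta+1,\qquad c=2^{-s}.
\]
Fix a finite $B\in\V$, and let $Z$ be the set of its meet-irreducible congruences, that is, those $z$ for which $B/z$ is subdirectly irreducible. The meet of $Z$ is the equality relation, so $B$ embeds into $\prod_{z\in Z}B/z$. We assume that $|B|>1$, since for $|B|=1$ a single test decides whether a map is a homomorphism.

\begin{lemma}\label{l:param}
For some $n$ there are maps $\pi:\F^n\to B$ and $\sigma:B\to\F^n$ such that $\pi\circ\sigma$ is the identity and the following hold.
\begin{enumerate}
\item For each $z\in Z$, the class $\pi(x)/z$ depends on at most $d$ coordinates of $x$.
\item Each coordinate of $\sigma(b)$ depends only on $b/z$, for some $z\in Z$.
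\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $Z$ as $z_1,\dots,z_N$ so that $z_i>z_j$ implies $i<j$. Let $\theta_0$ be the full relation, and put $\theta_j=z_1\wedge\dots\wedge z_j$. Let $z_j^+$ be the unique upper cover of $z_j$. It is the meet of the members of $Z$ strictly above $z_j$, and so $\theta_{j-1}\le z_j^+$. On the other hand $\theta_{j-1}\not\le z_j$, because $z_j$ is meet-prime. By permutability,
\[
\theta_{j-1}\circ z_j=\theta_{j-1}\vee z_j=z_j^+ .
\]
Thus a $\theta_{j-1}$-class meets every $z_j$-class that lies in the same $z_j^+$-class, and the intersection is a $\theta_j$-class.

For each $j$ and each $z_j^+$-class $E$, fix a surjection from $\F^q$ onto the set of $z_j$-classes in $E$. Let $n=qN$, and write $x\in\F^n$ as a sequence of blocks $x_1,\dots,x_N\in\F^q$. We choose a decreasing sequence of $\theta_j$-classes, starting with $B$. At step $j$ the current class lies in a $z_j^+$-class $E$. We intersect it with the $z_j$-class in $E$ that is selected by $x_j$. The final class is a singleton $\{\pi(x)\}$.

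The class $E$ is determined by the classes selected for the congruences $z_i>z_j$. By induction, $\pi(x)/z_j$ depends only on the blocks $x_i$ with $z_i\ge z_j$. There are at most $q^q$ of these, since $|B/z_j|\le q$. This proves~(1). For~(2), let the $j$-th block of $\sigma(b)$ be a fixed vector that selects $b/z_j$ inside $b/z_j^+$.
\end{proof}

Let $\nu$ be the distribution of $\pi(x)$ for uniform $x\in\F^n$. Given $x$ and directions $u_1,\dots,u_s\in\F^n$, call the tuple $(\pi(x^\epsilon))_{\epsilon\in\F^s}$ a \emph{cube at $x$}. A \emph{random} cube at $x$ has uniform independent directions.

\begin{lemma}\label{l:cube}
\begin{enumerate}
\item Every proper subalgebra of $B$ has $\nu$-measure at most $1-c$. Consequently, two distinct homomorphisms from $B$ to the same algebra differ on a set of $\nu$-measure at least $c$.
\item Let $A\in\V$ with $|A|\le q$, and let $f:B\to A$ be consistent on a cube at $x$. Then each $a\in A$ occurs an even number of times among the values $f(\pi(x^\epsilon))$, $\epsilon\in\F^s$.
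\end{enumerate}
\end{lemma}

\begin{proof}
For any directions and any set of fewer than $s$ coordinates, there is $\epsilon\ne0$ such that $\sum_i\epsilon_iu_i$ vanishes on those coordinates. We use this in both parts.

(1) As $s>2d$, for all $z,z'\in Z$ there is $\epsilon\ne0$ such that $\pi(x^\epsilon)$ is congruent to $\pi(x)$ modulo both $z$ and $z'$. By Theorem~\ref{t:bp}, $\pi(x)$ lies in the subalgebra generated by the elements $\pi(x^\epsilon)$ with $\epsilon\ne0$. Given a proper subalgebra $B'$, choose $x$ with $\pi(x)\notin B'$. Then one of these elements always lies outside $B'$. For random directions each of them has distribution $\nu$, so $\nu(B\setminus B')\ge2^{-s}$. The second assertion follows because the set on which two distinct homomorphisms agree is empty or a proper subalgebra.

(2) Let $D$ be the subalgebra generated by the cube, and let $\theta$ be the kernel of $f$ on $D$. Since $\theta$ has at most $q$ classes, it is a meet of at most $q^2$ meet-irreducible congruences of $D$, one separating each pair of classes. The restrictions to $D$ of the members of $Z$ meet to the equality relation. So each of these meet-prime congruences lies above one such restriction. Hence $f(\pi(x^\epsilon))$ is determined by the classes of $\pi(x^\epsilon)$ modulo at most $q^2$ members of $Z$, and therefore by at most $\Delta$ coordinates of $x^\epsilon$. There is thus $\epsilon_0\ne0$ such that this value is unchanged when $\epsilon$ is replaced by $\epsilon+\epsilon_0$.
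\end{proof}

Let $\mathcal O$ consist of the basic operations together with the unary identity operation, and let $r$ be the largest arity in $\mathcal O$. For $o\in\mathcal O$ of arity $p$, define
\[
\Phi_o(x_1,\dots,x_p)=\sigma\bigl(o(\pi(x_1),\dots,\pi(x_p))\bigr).
\]
By Lemma~\ref{l:param}, each coordinate of $\Phi_o$ depends on at most $rd$ input bits, so it is a polynomial of degree at most $rd$.

For $b\in B$, let $S_b$ be the concatenation of the following random tuples:
\begin{itemize}
\item a random cube at a uniform point of $\F^n$;
\item a random cube at $\sigma(b)$;
\item for each $o\in\mathcal O$, the tuple $(\pi(x_1),\dots,\pi(x_p))$ for uniform independent $x_1,\dots,x_p$, followed by a random cube at $\Phi_o(x_1,\dots,x_p)$.
\end{itemize}
The length of $S_b$ depends only on $\V$.

\begin{lemma}\label{l:correct}
There is $\kappa_0>0$, depending only on $\V$, with the following property. Let $A\in\V$ with $|A|\le q$, let $f:B\to A$, and let $b\in B$. If $f$ is not consistent on $S_b$ with probability less than $\kappa_0$, then there is a homomorphism $g:B\to A$ such that $g(b)=f(b)$ and $\nu\{a\mid g(a)\ne f(a)\}<c/2$.
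\end{lemma}

\begin{proof}
Put $e=r(d+1)\Delta$, and note that $e\ge2\Delta$. Choose $\eta>0$ with
\[
2^sq\eta<\tfrac12\qquad\text{and}\qquad rq\eta<2^{-e-1}.
\]
Take $\rho$ from Theorem~\ref{t:rm}, and put $\kappa_0=\min(\rho,2^{-e-3})$.

By Lemma~\ref{l:cube}(2) and Theorem~\ref{t:rm}, for each $a\in A$ there is a polynomial $P_a$ of degree at most $\Delta$ that agrees with the indicator of $\{x\mid f(\pi(x))=a\}$ outside a set of measure $\eta$. The polynomials $1+\sum_aP_a$ and $P_aP_{a'}$, for $a\ne a'$, have degree at most $e$. They vanish outside a set of measure $q\eta<2^{-e}$, so they vanish everywhere. Thus there is a map $P:\F^n\to A$ whose fibres have the indicators $P_a$, and
\begin{equation}\label{e:close}
\Pr_x\{P(x)\ne f(\pi(x))\}\le q\eta .
\end{equation}

Call $x$ \emph{reliable} if $f$ is consistent on a random cube at $x$ with probability greater than $1/2$. We claim that $P(x)=f(\pi(x))$ for every reliable $x$. By~\eqref{e:close}, with probability at least $1-2^sq\eta>1/2$ we have $P(x^\epsilon)=f(\pi(x^\epsilon))$ for all $\epsilon\ne0$. Fix directions for which this holds and $f$ is consistent on the cube. Each element of $A$ occurs an even number of times among the values $P(x^\epsilon)$, since $\deg P_a<s$. The same is true of the values $f(\pi(x^\epsilon))$ by Lemma~\ref{l:cube}(2). So the two values at $\epsilon=0$ agree, as claimed.

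Next we show that, for each $o\in\mathcal O$ and all $x_1,\dots,x_p$,
\begin{equation}\label{e:hom}
P(\Phi_o(x_1,\dots,x_p))=o(P(x_1),\dots,P(x_p)).
\end{equation}
Let the $x_i$ be uniform and independent. By Markov's inequality, $\Phi_o(x_1,\dots,x_p)$ is reliable except with probability $2\kappa_0$. The map $f$ is consistent on $(\pi(x_1),\dots,\pi(x_p))$ except with probability $\kappa_0$. Also $P(x_i)=f(\pi(x_i))$ for all $i$, except with probability $rq\eta$. When all three events occur, both sides of~\eqref{e:hom} equal $f(o(\pi(x_1),\dots,\pi(x_p)))$. So~\eqref{e:hom} fails with probability at most $3\kappa_0+rq\eta<2^{-e}$. The indicator of its failure is
\[
\sum_{a\ne o(a_1,\dots,a_p)}P_a(\Phi_o(x_1,\dots,x_p))\prod_{i=1}^pP_{a_i}(x_i),
\]
which is a polynomial of degree at most $\Delta rd+r\Delta=e$. Hence it is identically zero.

Put $g=P\circ\sigma$. Taking $x_i=\sigma(b_i)$ in~\eqref{e:hom} shows that $g$ is a homomorphism. Taking $o$ to be the identity operation shows that $g\circ\pi=P$. By~\eqref{e:close}, the maps $g$ and $f$ therefore differ on a set of $\nu$-measure at most $q\eta<c/2$. Finally, $\sigma(b)$ is reliable, so $g(b)=P(\sigma(b))=f(b)$.
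\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:suf}]
We verify the hypothesis of Lemma~\ref{l:tests} with $\kappa=c\kappa_0$. Let $T_b$ be the concatenation of $S_b$ and $S_a$, where $a\sim\nu$.

Let $A\in\V$ be finite and let $f:B\to A$. We may assume that $A$ is a subalgebra of a finite product $\prod_iA_i$ of subdirectly irreducible members of $\V$. Let $f_i:B\to A_i$ be the components of $f$. By Lemma~\ref{l:cube}(1), at most one homomorphism $B\to A_i$ differs from $f_i$ on a set of $\nu$-measure less than $c/2$. Let $g_i$ be this homomorphism if it exists, and $\bot$ otherwise. If $f$ is consistent on a tuple, then so is each $f_i$. Thus Lemma~\ref{l:correct} gives, for all $i$ and all $a\in B$,
\begin{equation}\label{e:comp}
g_i(a)\ne f_i(a)\quad\Longrightarrow\quad\Pr\{f\text{ is not consistent on }S_a\}\ge\kappa_0 .
\end{equation}
Put $\hat f=g=(g_i)_i$ if no $g_i$ is $\bot$ and $g(B)\subseteq A$. Otherwise put $\hat f=\bot$.

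Suppose that $\hat f(b)\ne f(b)$. If $g_i(b)\ne f_i(b)$ for some $i$, we are done by~\eqref{e:comp}. If not, then $g$ is a homomorphism into $\prod_iA_i$ with $g(b)=f(b)$, and so $g(B)\not\subseteq A$. Hence $g^{-1}(A)$ is a proper subalgebra of $B$. By Lemma~\ref{l:cube}(1), with probability at least $c$ the element $a\sim\nu$ satisfies $g(a)\notin A$, and therefore $g(a)\ne f(a)$. By~\eqref{e:comp}, $f$ is not consistent on $T_b$ with probability at least $c\kappa_0$.
\end{proof}

\subsection{The Hamming metric}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Let $n=2^{L+3}$. Let $B$ be the lattice of nonempty up-sets of $\{0,1\}^n$, and let $\mu$ be the uniform measure on $\{0,1\}^n$. For $a\in B$, put
\[
h(a)=\log_2(2/\mu(a))\ge1\qquad\text{and}\qquad H(a)=\log_2h(a).
\]
Harris's inequality~\cite{Harris} states that $\mu(a\cap b)\ge\mu(a)\mu(b)$ for up-sets $a,b$. Hence $h(a\cap b)\le2\max(h(a),h(b))$. By the union bound, $h(a\cup b)\ge\min(h(a),h(b))-1$. Since $h\ge1$, this implies $h(a\cup b)\ge\frac12\min(h(a),h(b))$. As $H$ is order-reversing, we obtain
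\begin{align*}
\max(H(a),H(b))&\le H(a\cap b)\le\max(H(a),H(b))+1,\\
\min(H(a),H(b))-1&\le H(a\cup b)\le\min(H(a),H(b)).
\end{align*}
For $1\le\theta\le L$, let $f_\theta(a)=1$ if $H(a)\le\theta$, and let $f_\theta(a)=0$ otherwise. The thresholds $\theta$ for which $f_\theta$ violates a given check lie in a half-open interval of length at most $1$. So $\dfc(f)\le1/L$.

For $1\le i\le n$, let $a_i=\{x\mid x_i=1\}$. Then $H(a_i)=1$, so $f_\theta(a_i)=1$ for all $\theta$. Let $a_0$ be the set of points with at least $3n/4$ ones. By Hoeffding's inequality $\mu(a_0)\le e^{-n/8}$. Hence $H(a_0)>L$, and $f_\theta(a_0)=0$ for all $\theta$.

A meet-preserving map $g_\theta:B\to\{0,1\}$ is monotone. If it sends at least $3n/4$ of $a_1,\dots,a_n$ to $1$, then it sends their intersection to $1$, and therefore sends $a_0$ to $1$. Thus, for every $\theta$,
\[
\mathbf 1[g_\theta(a_0)\ne f_\theta(a_0)]+\frac4n\sum_{i=1}^n\mathbf 1[g_\theta(a_i)\ne f_\theta(a_i)]\ge1 .
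\]
Averaging over $\theta$ gives $5\cdot\dist(f,g)\ge1$.
\end{proof}

\subsection{Limits of the characterization}

The Taylor term cannot be omitted from Theorem~\ref{t:nec}. In the variety of sets, every map is a homomorphism, but congruences do not permute. The next two examples concern the hypotheses of Theorem~\ref{t:main}.

\begin{example}
Finite generation cannot be weakened to local finiteness. The variety generated by the linearly ordered Heyting algebras is locally finite and arithmetical. Removing any element other than $0$ and $1$ from a finite chain leaves a subalgebra. So this variety does not have small subalgebras, and it is unstable by Theorem~\ref{t:nec}.
\end{example}

\begin{example}\label{ex:six}
Meet-semidistributivity cannot be omitted. Let $A$ be the group $\Z_2\times\Z_3$ with the additional operation $u(x,y)=(0,\tilde x)$, where $\tilde x\in\{0,1\}\subseteq\Z_3$ is the residue representing $x$. This algebra has a Maltsev term.

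Let $N=2^n$. For $a\in\F^n$, let $c_a\in\Z_2^N$ be the table of the linear form $x\mapsto a\cdot x$. Then $B=\{c_a\mid a\in\F^n\}\times\Z_3^N$ is a subalgebra of $A^N$. We have $\tilde c_a=(1-\chi_a)/2$, where $\chi_a(x)=(-1)^{a\cdot x}$. The characters $\chi_a$ are pairwise orthogonal and have nonzero squared norm in $\Z_3$. So the vectors $\tilde c_a$ with $a\ne0$ are linearly independent over $\Z_3$.

For each $a\ne0$, choose a linear form $\beta_a$ on $\Z_3^N$ that is $1$ on $\tilde c_a$ and $0$ on every other $\tilde c_{a'}$. Put $f_a(x,y)=(0,\beta_a(y))$. The map $f_a$ preserves addition, and it violates the check for $u$ at $(x,y)$ exactly when $x=c_a$. Under the uniform measure on the nonzero $a$, the family $f$ therefore has defect $1/(N-1)$. Every homomorphism $B\to A$ is a group homomorphism different from $f_a$, so it differs from $f_a$ on at least half of $B$. By averaging, $\dist(f,g)\ge1/2$ for every family $g$ of homomorphisms. Thus the variety generated by $A$ is not Ulam stable.
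\end{example}

\section{Conclusion}

We have shown that a finitely generated congruence meet-semidistributive variety is Ulam stable exactly when it has a Maltsev term (Theorem~\ref{t:main}). For finitely generated varieties with a Taylor term, Theorem~\ref{t:nec} reduces Farah's problem to the congruence permutable case.

The permutable varieties with abelian congruences remain unclassified. Among them, groups are stable~\cite{FarahII}, while the algebra of Example~\ref{ex:six} is not. That algebra is nilpotent but is not a product of algebras of prime power order, and it is natural to ask whether this kind of interaction between different primes is the only further obstruction. A first case to decide is whether every finitely generated, residually small, congruence permutable variety is stable.

One can also restrict the definition to probability measures and to powers of one fixed finite algebra. Theorem~\ref{t:suf} gives a sufficient condition for this weaker property, and Theorem~\ref{t:lattice} shows that it can fail. We do not know a characterization of it.

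\end{document}
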